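\documentclass[10pt,conference]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fq}{\mathbb{F}_q}

\begin{document}

\title{Sharp Results on Random Linear Coding over Packet Networks for
Every Field Size}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
In ``Further Results on Coding for Reliable Communication over Packet
Networks'' (Lun, M\'edard, Koetter, and Effros, 2005), random linear
coding over a large field is shown to achieve capacity when packet
arrivals have average rates. We sharpen this result, for every fixed
field $\Fq$, in three ways. First, for any schedule of transmissions
among $n$ nodes, we determine the rank at a sink to within $O(n)$ and the
probability of error to within a factor that depends only on $n$ and $q$.
The largest possible loss against a min-cut of $M$ packets is
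$\log_q\binom{M+n-2}{n-2}+O(n)$. Second, for Poisson traffic, we find the
error exponent and its polynomial prefactor at all rates below capacity.
Third, again for Poisson traffic, we show that the expected coding delay
exceeds the optimum by at most a constant, whatever the message length.
\end{abstract}

\section{Introduction}

This paper sharpens \cite{lmk05}, which analyzes a simple scheme for lossy
packet networks: each node stores what it receives and sends random linear
combinations, over $\Fq$, of what it has stored. The main theorem of
\cite{lmk05} is that the scheme approaches the min-cut capacity $C$, as
$q$ grows, whenever the packets received on each link have an average
rate. For Poisson traffic and $q\to\infty$, the error exponent at rate $R$
is found there to be
\[
E(R):=C-R-R\ln(C/R).
\]

More has been proved since. The capacity theorem holds for each fixed $q$
\cite{lmk08}. If $q$ may grow with the number of packets, the scheme
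attains the min-cut $M$ of any given schedule of transmissions
\cite{wu06,hkm11}. With large fields, the expected delay for $K$ packets
is $K/C+O(1)$ in slotted networks that have a single minimum cut
\cite{ddh12}. With a fixed field, an overhead of order $L\log(LM)$ packets
suffices on $L$ links in tandem \cite{mhl06,heb11,heb12}. In general
networks the bound of \cite{mhl06} is multiplied by the number of flow
paths, which can be of order $K$ (see \cite{hkm11}). Haeupler
\cite{hae11} bounds the probability of error in any network by a union
bound over dual vectors, and deduces stopping times of optimal order.

It turns out that, over a fixed field, the quantity that governs the
scheme is the probability $Z$ that the sink is cut off when each packet is
deleted with probability $1/q$. For every schedule on $n$ nodes, the rank
at the sink is $\min(K,\log_q(1/Z))+O(n)$, and Haeupler's bound has a
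matching converse (Theorem~\ref{thm:rank}). This gives the worst-case
overhead, which is logarithmic in every topology
(Theorem~\ref{thm:worst}), and a capacity theorem that needs neither
average rates nor delay-free links (Theorem~\ref{thm:cap}). For Poisson
traffic, the probability of error is within a constant factor of the best
possible if $R>C/q$. The exponent falls below $E(R)$ if $R<C/q$, and an
outer code of vanishing redundancy restores it (Theorem~\ref{thm:exp}).
Finally, for Poisson traffic, even binary coding has bounded expected
excess delay, however many minimum cuts there are
(Theorem~\ref{thm:delay}).

Our work draws on several earlier ideas. Dual vectors, and the counting of
failed transmissions, come from \cite{hae11}. On a tandem with Poisson
traffic the ranks evolve as the particle system known as $q$-TASEP, with
parameter $1/q$, and our first-moment recursion is the network form of the
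one-particle duality in \cite{bcs14}. Van Peski \cite{van24} showed that
the corank of a random triangular matrix is logarithmic with bounded
fluctuations, which corresponds to two links in tandem. The main new tools
are a moment inequality that is uniform over schedules
(Lemma~\ref{lem:mom}) and a count of nearly minimal cuts
(Lemma~\ref{lem:near}). We do not optimize constants, and we assume
unlimited memory throughout.

\section{Network model}

We treat wireline and wireless networks together. There are $n\ge2$ nodes,
among them a source $s$ and a set $T\not\ni s$ of sinks. A packet injected
by node $i$ and received by exactly the non-empty set $J\not\ni i$ is said
to use hyperarc $(i,J)$. In a wireline network, $|J|=1$. Cycles are
allowed, and packets that nobody receives are ignored.

Fix a sink $t$ and a decoding time $\Delta$. Number the packets injected
by time $\Delta$ as $1,\ldots,N$, in order of injection, and let the index
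$0$ stand for the whole message. Let $i_k$ be the node that injects packet
$k$. If $i_k=s$, put $P_k=\{0\}$; otherwise let
$P_k\subset\{1,\ldots,k-1\}$ be the set of packets that $i_k$ holds at
that moment. Let $P_*$ be the set of packets that $t$ holds at time
$\Delta$. These data form the \emph{schedule}. Nodes do not forget, so
$P_l\subset P_k$ if $l<k$ and $i_l=i_k$, and $P_l\subset P_*$ if $i_l=t$.
Losses, delays, and reordering are arbitrary. Unless we say otherwise, a
random schedule is independent of the message and of the coding.

A \emph{route} to a set $I\subset\{0,\ldots,N\}$ is a sequence
$0=k_0<\cdots<k_\ell$ with $k_{j-1}\in P_{k_j}$ and $k_\ell\in I$. A set
$D\subset\{1,\ldots,N\}$ \emph{blocks} $I$ if it meets every route to $I$.
Let $M(I)$ be the least size of a blocking set, with $M(I)=\infty$ if
$0\in I$. Let $Z(I)$ be the probability that $D$ blocks $I$ when it
contains each packet independently with probability $1/q$. We write
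$M:=M(P_*)$ and $Z:=Z(P_*)$. Thus $M$ is the min-cut of the time-expanded
network, and $Z\ge q^{-M}$.

Links are \emph{delay-free} if each packet is received before the next is
injected. The schedule is then a sequence of hyperarcs $e_k=(i_k,J_k)$. A
\emph{cut} is a node set $Q$ with $s\in Q$ and $t\notin Q$, and a hyperarc
\emph{crosses} $Q$ if it belongs to
\[
\Gamma_+(Q):=\{(i,J)\,|\,i\in Q,\ J\not\subset Q\}.
\]
A \emph{moving cut} is a sequence of cuts $Q^1\subset\cdots\subset Q^N$.
Its \emph{value} is the number of $k$ such that $e_k$ crosses $Q^k$. These
packets block $P_*$, since a route that avoids them never leaves the
moving cut.

Conversely, suppose that $D$ blocks $P_*$. Put $Q^0=\{s\}$, and let
$Q^k=Q^{k-1}\cup J_k$ if $i_k\in Q^{k-1}$ and $k\notin D$, and
$Q^k=Q^{k-1}$ otherwise. This is a moving cut whose crossing packets all
lie in $D$. Hence $M$ is the least value of a moving cut.

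The distinct sets $Q^k$ just constructed form a \emph{chain}: a sequence
of cuts $\{s\}=Q_0\subset\cdots\subset Q_\ell$ in which
$Q_{j+1}=Q_j\cup J$ for some $(i,J)\in\Gamma_+(Q_j)$. That hyperarc
crosses no later cut, so the sets $\Gamma_+(Q_j)$ are pairwise different.
A \emph{history} $H$ is a chain together with packets
$k_1<\cdots<k_\ell$ that make its successive steps. Let $h(H)$ be the
value of the resulting moving cut; the step packets do not count toward
it. A union bound gives
\begin{equation}
Z\le\sum_H q^{-h(H)}.
\label{eq:hist}
\end{equation}

\section{Coding scheme}

The scheme is that of \cite{lmk05}. The source holds $K\ge1$ message
packets $w_1,\ldots,w_K\in\Fq^\rho$. Each injected packet is a linear
combination of the contents of its sender's memory, with independent
uniform coefficients. Its header carries its \emph{global encoding vector}
in $\Fq^K$, which expresses it in terms of the message. As usual, we do
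not charge for headers.

Let $r(I)$ be the dimension of the span of the global encoding vectors of
the packets in $I$, where the index $0$ contributes all of $\Fq^K$. The
\emph{rank} at the sink is $r:=r(P_*)$, and decoding succeeds exactly when
$r=K$. We write $p_e$ for the probability that some sink fails.

\section{Coding theorems}

We measure the scheme against the cut-set bound. Consider any scheme whose
headers do not depend on the message. Given the schedule and the
randomness of the nodes, what the sink receives is a function of the
payloads in a blocking set. So, if $M<K$, a uniform message is decoded
wrongly with probability at least $1/2$. For the same reason, $r\le M$.

\subsection{Unicast connections}

\subsubsection{The rank at the sink}

Fix a schedule. For a set $I$ with largest element $k\ge1$, put
\[
I':=I\setminus\{k\},\qquad I'':=I'\cup P_k.
\]
Both sets lie in $\{0,\ldots,k-1\}$, so we can argue by induction on $k$,
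starting from $\emptyset$ and $\{0\}$. If $k\in D$, then $D$ blocks $I$
exactly when it blocks $I'$. If $k\notin D$, it does so exactly when it
blocks $I''$. Hence
\begin{equation}
Z(I)=\tfrac1q Z(I')+\left(1-\tfrac1q\right)Z(I''),
\label{eq:Z}
\end{equation}
and also $M(I')\ge M(I)-1$ and $M(I'')\ge M(I)$.

Let $\nu(I)$ be the number of nodes that inject some packet $l\le\max I$
with $P_l\not\subset I$, and let $\nu(\emptyset)=0$. The sink is not
counted in $\nu(P_*)$, so $\nu(P_*)\le n-1$. No $P_l$ with $l\le k$
contains $k$, so a node counted for $I'$ or $I''$ is also counted for $I$.
If $I''\ne I'$, then $i_k$ is counted for $I$ but, as it does not forget,
not for $I''$. Therefore
\begin{equation}
\nu(I')\le\nu(I),\qquad \nu(I'')\le\nu(I)-1\ \text{ if }I''\ne I'.
\label{eq:nu}
\end{equation}

Put $Y(I):=q^{-r(I)}$. Given the first $k-1$ packets, the vector of packet
$k$ is uniform on the span of $P_k$. It therefore lies in the span of $I'$
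with probability $V:=Y(I'')/Y(I')$. So, for real $\theta$,
\begin{equation}
\E[Y(I)^\theta]=q^{-\theta}\,\E\!\left[Y(I')^\theta
\left(1+(q^\theta-1)V\right)\right].
\label{eq:theta}
\end{equation}
Taking $\theta=1$, we see that $y(I):=\E[Y(I)]$ obeys the recursion
(\ref{eq:Z}). Comparing the values at $\emptyset$ and $\{0\}$ gives
$y(I)=Z(I)+(1-Z(I))q^{-K}$. We define
\[
F:=-\log_q y(P_*)=-\log_q\left(Z+(1-Z)q^{-K}\right),
\]
which is within $1$ of $\min(K,\log_q(1/Z))$.

The other moments do not obey a linear recursion, but they obey a linear
inequality that differs from (\ref{eq:Z}) in only one coefficient. Let
\[
\lambda_\theta:=\frac{q^\theta-1}{\theta(q-1)}
=\frac{\ln q}{q-1}\int_0^1q^{\theta x}\,dx .
\]
Then $\lambda_\theta$ is positive and increasing, $\lambda_{-1}=1/q$,
$\lambda_1=1$, and $\lambda_\theta\le q^{\theta-1}$ for $\theta\ge1$.

\begin{Lem}
For $\theta\ge1$ and for $\theta<0$,
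\[
\E\!\left[q^{\theta(F-r)}\right]\le\lambda_\theta^{\theta(n-1)}.
\]
\label{lem:mom}
\end{Lem}

\begin{IEEEproof}
Write $\|Y\|:=(\E[Y^\theta])^{1/\theta}$. It suffices to show that
$\|Y(I)\|\le\lambda_\theta^{\nu(I)}y(I)$ for $\theta\ge1$, and that the
reverse inequality holds for $\theta<0$. This is clear for
$I\subset\{0\}$. If $I''=I'$, then $Y(I)=Y(I')$ and the claim is inherited
from $I'$.

Otherwise, let $a=\|Y(I')\|$ and $b=\|Y(I'')\|$. Let $\tilde{\E}$ denote
expectation under the density $Y(I')^\theta/a^\theta$. Then
$\tilde{\E}[V^\theta]=(b/a)^\theta$ and, by (\ref{eq:theta}),
\[
\|Y(I)\|=\frac aq\left(1+(q^\theta-1)\tilde{\E}[V]\right)^{1/\theta}.
\]
For $\theta\ge1$ we have $(1+u)^{1/\theta}\le1+u/\theta$ and, by Jensen's
inequality, $\tilde{\E}[V]\le b/a$. Thus
\[
\|Y(I)\|\le\tfrac1q\,a+\lambda_\theta\left(1-\tfrac1q\right)b .
\]
By (\ref{eq:nu}), the induction hypothesis gives
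$a\le\lambda_\theta^{\nu(I)}y(I')$ and
$\lambda_\theta b\le\lambda_\theta^{\nu(I)}y(I'')$. The recursion for $y$
completes the step. For $\theta<0$ we have $\lambda_\theta<1$, and each of
these inequalities is reversed.
\end{IEEEproof}

We apply Markov's inequality, with $u\ge0$. The choice $\theta=-1$ gives
\begin{equation}
\Pr(r\ge F+n-1+u)\le q^{-u}.
\label{eq:up}
\end{equation}
For $\theta\ge1$ we get
$\Pr(r\le F-u)\le q^{\theta(\theta-1)(n-1)-\theta u}$. The choices
$\theta=1$ and $\theta=\max(1,u/(2n-2))$ give
\begin{equation}
\Pr(r\le F-u)\le q^{-\max(u,\,u^2/(4n-4))}.
\label{eq:down}
\end{equation}

We turn to the probability of error. Let $X=(q^{K-r}-1)/(q-1)$ be the
number of one-dimensional subspaces of $\Fq^K$ orthogonal to all of the
sink's vectors. An error occurs exactly when $X\ge1$, and
\[
\omega:=\E[X]=\frac{q^K-1}{q-1}\,Z .
\]
Hence $p_e\le\omega$, which is the bound of \cite{hae11}.

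For the converse, take linearly independent $\mu_1,\mu_2\in\Fq^K$. The map
$\gamma\mapsto(\gamma\cdot\mu_1,\gamma\cdot\mu_2)$ turns the global
encoding vectors into those of the scheme with two message packets. So the
probability $Z_2$ that both $\mu_1$ and $\mu_2$ are orthogonal to the
sink's vectors depends only on the schedule and on $q$. Now $q^{-2r}$ is
the conditional probability of the same event for two independent uniform
vectors, whence
\[
\E[q^{-2r}]\ge(1-q^{-K})(1-q^{1-K})Z_2 .
\]
Using Lemma~\ref{lem:mom} with $\theta=2$ and letting $K\to\infty$, we
obtain
\[
Z_2\le\kappa Z^2,\qquad\kappa:=\left(\frac{q+1}2\right)^{2(n-1)}.
\]
Therefore, for every $K$, $\E[X(X-1)]\le\kappa\omega^2$, and
$p_e\ge\omega^2/\E[X^2]\ge\omega/(1+\kappa\omega)$. In addition,
Lemma~\ref{lem:mom} with $\theta=-1$ gives
\begin{equation}
1-p_e\le q^{n-1+F-K}=\frac{q^{n-1}}{1+(q^K-1)Z}.
\label{eq:succ}
\end{equation}
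We collect these conclusions in a theorem.

\begin{Thm}
For every schedule on $n$ nodes, every $q$, and every $K$, the rank at the
sink satisfies (\ref{eq:up}) and (\ref{eq:down}), and
\[
\max\left\{\frac{\omega}{1+\kappa\omega},\
1-\frac{q^{n-1}}{1+\omega}\right\}\le p_e\le\min(1,\omega).
\]
In particular, along any sequence of schedules and message lengths with
$n$ and $q$ fixed, $p_e\to0$ if and only if $q^KZ\to0$, in which case
$p_e/\omega\to1$; and $p_e\to1$ if and only if $q^KZ\to\infty$.
\label{thm:rank}
\end{Thm}

\subsubsection{The worst schedule}

Consider independent trials that fail with probability $1/q$, and let
$G(m,\nu)$ be the probability that $m$ failures occur before $\nu$
successes. We set $G(0,\nu)=1$ for $\nu\ge0$ and $G(m,0)=0$ for $m\ge1$.
For $m,\nu\ge1$,
\[
G(m,\nu)=\tfrac1qG(m-1,\nu)+\left(1-\tfrac1q\right)G(m,\nu-1).
\]
We claim that $Z(I)\le G(m,\nu)$ whenever $m\le M(I)$ and $\nu\ge\nu(I)$.
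This is clear if $m=0$ or $I\subset\{0\}$, and it is inherited from $I'$
if $I''=I'$. In the remaining case it follows by induction from
(\ref{eq:Z}) and (\ref{eq:nu}).

For $m\ge1$, $G(m,n-1)$ is the probability of at least $m$ failures in
$m+n-2$ trials. So, for all $m\le M$,
\begin{equation}
Z\le G(m,n-1)\le\binom{m+n-2}{n-2}q^{-m}.
\label{eq:G}
\end{equation}

Now take $n-1$ delay-free links in tandem and $M$ rounds, in each of which
one packet traverses each link, in order from $s$ to $t$. The min-cut is
$M$. Follow, on each link, the earliest usable packet outside $D$. A
packet in $D$ costs one round and a packet outside $D$ gains one link, so
\[
Z=G(M,n-1)\ge\binom{M+n-2}{n-2}q^{-M}\left(1-\tfrac1q\right)^{n-2}.
\]
Thus the tandem maximizes $Z$ for given $n$ and $M$. We combine
(\ref{eq:G}) with $p_e\le q^KZ$, and the last display with
(\ref{eq:succ}) and $1-1/q\ge1/q$. The result is as follows.

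\begin{Thm}
Let $0<\varepsilon<1$ and
\[
K_0:=M-\log_q\binom{M+n-2}{n-2}.
\]
On every schedule with $n$ nodes and min-cut $M$, we have
$p_e\le\varepsilon$ if $K\le K_0-\log_q(1/\varepsilon)$. For every $n$,
$M$, and $q$, there is such a schedule on which $p_e\ge1-\varepsilon$ if
$K\ge K_0+2n+\log_q(1/\varepsilon)$.
\label{thm:worst}
\end{Thm}

\subsection{Multicast connections}

Let the schedule be random, and let $M(\Delta)$ be the least min-cut at
time $\Delta$ over all sinks. The binomial coefficient in (\ref{eq:G}) is
at most $(m+1)^{n-2}$. A union bound over the sinks therefore gives, for
every integer $m\ge0$,
\begin{equation}
p_e\le\Pr(M(\Delta)<m)+|T|(m+1)^{n-2}q^{K-m}.
\label{eq:multi}
\end{equation}

With delay-free links, (\ref{eq:multi}) holds even if each hyperarc $e_k$
is chosen with knowledge of the coefficients of all earlier packets. Fix a
sink $t$ and a vector $\mu\ne0$, and let $Q^k$ be the set of nodes that,
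after packet $k$, hold a vector not orthogonal to $\mu$. A packet that
crosses $Q^{k-1}$ fails to enlarge it with conditional probability $1/q$.
If $t$ is never added, then at most $n-2$ of these trials succeed, and
$(Q^k)$ is a moving cut whose value is the number of failures. The
probability that this happens and $M(\Delta)\ge m$ is thus at most
$G(m,n-1)$. Summing over $t$ and $\mu$ gives (\ref{eq:multi}).

We now take $K=\lceil R\Delta\rceil$ and $m=\lceil R'\Delta\rceil$ with
$R'>R$, and recall the cut-set bound.

\begin{Thm}
Consider any wireline or wireless packet network, with arbitrary arrival
processes and delays, and let
\[
C:=\sup\left\{R\,\Big|\,\lim_{\Delta\to\infty}
\Pr(M(\Delta)<R\Delta)=0\right\}.
\]
For every fixed $q$, the scheme achieves every multicast rate below $C$,
with probability of error bounded by (\ref{eq:multi}). No scheme achieves
a rate above $C$.
\label{thm:cap}
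\end{Thm}

Suppose that links are delay-free and that each hyperarc $e$ has an
average rate $z_e$. Its packet count is then within $o(\Delta)$ of
$z_e\tau$, uniformly over times $\tau\le\Delta$, almost surely. A moving
cut changes at most $n-2$ times, so $C$ is the least value, over all sinks
and cuts, of
\[
z(Q):=\sum_{e\in\Gamma_+(Q)}z_e .
\]
This recovers the coding theorems of \cite{lmk05,lmk08}.

\section{Error exponents for Poisson traffic with i.i.d.\ losses}

From now on, links are delay-free and the hyperarcs are used according to
independent Poisson processes of rates $z_e$. We discard hyperarcs of rate
zero and assume $C>0$. Let $d+1$ be the largest number of nested cuts, for
a single sink, that all have $z(Q)=C$ and have pairwise different sets
$\Gamma_+(Q)$. For example, $d=0$ if the minimum cut is unique, and
$d=L-1$ for $L$ equal links in tandem.

Fix $0<R<C$, put $K=\lceil R\Delta\rceil$, and let $\Delta$ be large. In
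this section, $c$ denotes positive constants that do not depend on
$\Delta$, and $f\asymp g$ means that $f/g$ lies between two such
constants. Let $\pi_l(v):=e^{-v}v^l/l!$ and
\begin{align*}
\phi(v)&:=\sum_{l\ge0}\pi_l(v)\min(1,q^{K-l}),\\
\Phi(v)&:=\sum_{l\ge K}\pi_l(v)q^{K-l}.
\end{align*}
We shall show that $p_e\asymp\Delta^d\Phi(C\Delta)$.

We start with the upper bound, for which it suffices to consider each sink
separately. By Theorem~\ref{thm:rank} and (\ref{eq:hist}),
\begin{equation}
p_e\le\E\sum_H\min\left(1,q^{K-h(H)}\right).
\label{eq:sum}
\end{equation}
We use the multivariate Mecke equation \cite[Theorem 4.4]{lap17}. It says
that an expected sum over tuples of distinct points of a Poisson process
is obtained by integrating the tuple against the intensity measure, with
the remaining points distributed as the original process. We apply it to
the step packets. If a history spends time $g_j$ in $Q_j$, its value is
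then Poisson with mean $\sum_jz(Q_j)g_j$. So each of the finitely many
chains contributes a constant times
\begin{equation}
\int_{g_0+\cdots+g_\ell=\Delta}
\phi\Big(C\Delta+\sum_j(z(Q_j)-C)g_j\Big)\,dg .
\label{eq:int}
\end{equation}

Let $\delta=(1-R/C)/2$ and $v\ge C\Delta$. For $l\le K$ we have
$\pi_{l-1}(v)/\pi_l(v)=l/v\le1-\delta$, so $\Phi(v)\ge\delta\phi(v)$.
Also $\phi'(v)=-(1-1/q)\Phi(v)$. It follows that
\[
\phi(C\Delta+u)\le\delta^{-1}e^{-\delta u/2}\,\Phi(C\Delta),\qquad u\ge0.
\]
In (\ref{eq:int}), the durations of the cuts with $z(Q_j)>C$ therefore
integrate to a constant. At most $d+1$ other durations remain, and their
sum is fixed. Hence $p_e\le c\Delta^d\Phi(C\Delta)$.

For the lower bound, fix $R'$ with $\max(R,C/q)<R'<C$. Take a sink and
cuts $Q_0\subset\cdots\subset Q_d$ as in the definition of $d$. We first
show that
\begin{equation}
\Pr(M\le l)\ge c\Delta^d\pi_l(C\Delta),\qquad0\le l\le R'\Delta .
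\label{eq:low}
\end{equation}
Consider the integer vectors $\tau=(\tau_1,\ldots,\tau_d)$ with
\[
\left|\tau_j-\frac{j\Delta}{d+1}\right|<\frac{\Delta}{2(d+1)} .
\]
There are at least $c\Delta^d$ of them. Let $h(\tau)$ be the value of the
moving cut that switches from $Q_{j-1}$ to $Q_j$ at time $\tau_j$. It is
Poisson with mean $C\Delta$. Let $W$ be the number of $\tau$ with
$h(\tau)=l$, so that $\E[W]\ge c\Delta^d\pi_l(C\Delta)$.

For two vectors $\tau$ and $\tau'$, let $U$ be the number of packets
counted by $\tau$ only, and $U'$ the number counted by $\tau'$ only. The
sets $\Gamma_+(Q_{j-1})$ and $\Gamma_+(Q_j)$ are different and have equal
rates. So $U$ and $U'$ have a common mean $v\ge c\|\tau-\tau'\|_1$. Given
$h(\tau)=l$, the variable $U$ is binomial with mean at most $vR'/C$, and
$U'$ is an independent Poisson variable. With $x=\sqrt{C/R'}$,
\[
\begin{split}
\Pr(h(\tau')=l\,|\,h(\tau)=l)
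&\le\E[x^{U-U'}\,|\,h(\tau)=l]\\
&\le\exp\left(-v(1-1/x)^2\right).
\end{split}
\]
The sum of this over $\tau'$ is bounded, so $\E[W^2]\le c\,\E[W]$. Now
$\Pr(W>0)\ge\E[W]^2/\E[W^2]$ yields (\ref{eq:low}).

Since $\omega\ge q^{K-1-M}$, Theorem~\ref{thm:rank} gives
\[
\begin{split}
p_e&\ge c\,\E\left[\min(1,q^{K-M})\right]\\
&=c\left(1-\tfrac1q\right)\sum_{l\ge K}q^{K-l}\Pr(M\le l).
\end{split}
\]
We apply (\ref{eq:low}) to the terms with $l\le R'\Delta$. From that point
on, the terms of $\Phi(C\Delta)$ decrease geometrically, with ratio at
most $C/(qR')<1$. Hence $p_e\ge c\Delta^d\Phi(C\Delta)$, as required.

It remains to evaluate $\Phi$. If $R>C/q$, its terms decrease
geometrically from the first, and Stirling's formula gives
\[
\Phi(C\Delta)\asymp\pi_K(C\Delta)\asymp\Delta^{-1/2}e^{-\Delta E(R)}.
\]
If $R\le C/q$, we write
\[
\Phi(C\Delta)=q^Ke^{-(1-1/q)C\Delta}\sum_{l\ge K}\pi_l(C\Delta/q),
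\]
and the last sum is bounded away from zero by the central limit theorem.

The same estimates describe the cut-set bound. The probability
$\Pr(M(\Delta)<K)$ does not depend on $q$. It is bounded below by
(\ref{eq:low}), and above by the value of $p_e$ for any field larger than
$C/R$. So, for all $0<R<C$,
\begin{equation}
\Pr(M(\Delta)<K)\asymp\Delta^{d-1/2}e^{-\Delta E(R)}.
\label{eq:opt}
\end{equation}

The loss at low rates can be removed without changing the relays. We use
an outer Gabidulin code \cite{gab85}, as was done for error control in
\cite{skk08}. Let $x=\lceil\Delta^{2/3}\rceil$ and $K'=K+x$, and suppose
that $\rho\ge K'$. Identify payloads with elements of
$\mathbb{F}_{q^\rho}$, and choose $\alpha_1,\ldots,\alpha_{K'}$ in this
field that are linearly independent over $\Fq$. The source forms the
$\Fq$-linear polynomial $f(\alpha)=\sum_{k=1}^Kw_k\alpha^{q^{k-1}}$ and
runs the scheme on $f(\alpha_1),\ldots,f(\alpha_{K'})$. A sink of rank at
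least $K$ knows $f$ at $q^K$ points, and so can recover it.

Let $\varepsilon>0$. If $M(\Delta)\ge(R+\varepsilon)\Delta$, then
(\ref{eq:G}) gives $Z\le q^{-K'}$ at every sink, so $F\ge K'-1$. A failure
then requires $r\le F-x$. By (\ref{eq:down}),
\[
p_e\le\Pr(M(\Delta)<(R+\varepsilon)\Delta)+|T|q^{-x^2/(4n-4)}.
\]
The last term decays faster than any exponential in $\Delta$. We use
(\ref{eq:opt}), let $\varepsilon\to0$, and compare with the cut-set bound.
This completes the proof of the next theorem.

\begin{Thm}
For a unicast or multicast connection with Poisson traffic, and for every
fixed $q$,
\[
p_e\asymp
\begin{cases}
\Delta^{d-1/2}\,e^{-\Delta E(R)}, & C/q<R<C,\\[2pt]
\Delta^{d}\,e^{-\Delta((1-1/q)C-R\ln q)}, & 0<R\le C/q.
\end{cases}
\]
For $0<R<C$, every scheme has probability of error at least
$c\Delta^{d-1/2}e^{-\Delta E(R)}$. With the outer code, the exponent
$E(R)$ is attained for every $q$ and every $0<R<C$.
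\label{thm:exp}
\end{Thm}

Thus, without an outer code, the exponent of \cite{lmk05} is valid over
$\Fq$ exactly when $R\ge C/q$. The two regimes are those of the classical
random coding exponent \cite{gal68} for a single erasure link of rate $C$,
and the rest of the topology enters only through the factor $\Delta^d$.
With the outer code we have determined the exponent, but not the
prefactor.

\section{Coding delay for Poisson traffic with i.i.d.\ losses}

We now run the scheme ratelessly. Let $\Delta_q$ be the first time at
which all sinks can decode, and let $\Delta^*$ be the first time at which
$M(\Delta)\ge K$. Then $\Delta^*\le\Delta_q$. We show that the logarithmic
loss of Theorem~\ref{thm:worst} does not arise for Poisson traffic. In
this section, constants depend only on the network and its rates.

Fix a sink $t$, and call a cut for $t$ \emph{tight} if it minimizes $z(Q)$
and \emph{slack} otherwise. The hyperarcs $e_1,e_2,\ldots$ are i.i.d.\ and
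independent of the arrival times. Writing $M_N$ and $r_N$ for the min-cut
and the rank after $N$ packets, we aim to prove that
\begin{equation}
S:=\sum_{N\ge0}\Pr(M_N\ge K>r_N)\le c .
\label{eq:S}
\end{equation}
The reason is that a random schedule has few nearly minimal moving cuts.

Let $Q_0\subset\cdots\subset Q_a$ be tight cuts with pairwise different
sets $\Gamma_+(Q_j)$. For integers
$0=\sigma_0\le\cdots\le\sigma_{a+1}=N$, let $h(\sigma)$ be the value of
the moving cut that equals $Q_j$ for $\sigma_j<k\le\sigma_{j+1}$. Let
$h^*_N$ be the least such value for the given $N$.

\begin{Lem}
For all integers $l$ and $x\ge0$,
\[
\sum_{N\ge0}\sum_\sigma\Pr(h^*_N=l,\ h(\sigma)\le l+x)
\le c(1+x)^{2a+2}.
\]
\label{lem:near}
\end{Lem}

\begin{IEEEproof}
Fix a sequence of hyperarcs that leads from $s$ to $t$. The value $h^*_N$
is nondecreasing in $N$, and it grows whenever this sequence occurs, since
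a route crosses every moving cut. The waiting time for an occurrence has
bounded mean, so
\begin{equation}
\sum_N\Pr(h^*_N=l)\le c\qquad\text{for all }l.
\label{eq:soj}
\end{equation}
This settles the case $a=0$. For $a\ge1$, we insert packets that force the
minimizers to lie near a given $\sigma$.

Let $\xi_j$ be the indicator of $\Gamma_+(Q_j)$, and let $b>0$ be the
least probability of a hyperarc. The $\xi_j$ are distinct and have equal
means, so $\Pr(\xi_j=1,\xi_i=0)\ge b$ for $i\ne j$. Put $\eta=8a^3+1$ and
$L=\lceil(x+1+\eta/b)^2\rceil$. Say that a block of $L$ packets
\emph{favors} $j$ if, for every $i\ne j$ and every interval $B$ within the
block,
\[
\sum_{k\in B}(\xi_i(e_k)-\xi_j(e_k))\ge\frac{\eta|B|}{\sqrt L}-4a\sqrt L .
\]

We claim that this has probability at least a constant $p_0>0$. Multiply
the law of each packet by $1-\delta(\xi_j-\E[\xi_j])$, where
$\delta=\eta/(b\sqrt L)\le1$. Under the new law, $\xi_i-\xi_j$ has
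variance at most $1$ and mean
$\delta\Pr(\xi_j=1,\xi_i=0)\ge\eta/\sqrt L$. By Kolmogorov's inequality,
with probability at least $3/4$, all partial sums for all $i\ne j$ are
within $2a\sqrt L$ of their means, and then the block favors $j$. The
likelihood ratio of the block has second moment at most
$(1+\delta^2)^L\le e^{\eta^2/b^2}$. The Cauchy--Schwarz inequality now
gives the claim with $p_0=e^{-\eta^2/b^2}/2$.

Given $N$ and $\sigma$, consider $\tilde N=N+2aL$ packets, and put
$\tilde\sigma_j=\sigma_j+(2j-1)L$ for $1\le j\le a$. Let
$\mathcal{E}_\sigma$ be the event that
\begin{itemize}
\item for each $1\le j\le a$, the $L$ packets ending at $\tilde\sigma_j$
favor $j-1$ and the next $L$ packets favor $j$; and
\item the $N$ packets outside these $2a$ blocks satisfy $h^*_N=l$ and
$h(\sigma)\le l+x$.
\end{itemize}
By independence, $\Pr(\mathcal{E}_\sigma)$ is at least $p_0^{2a}$ times
the corresponding term of the sum in the lemma.

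Suppose that $\mathcal{E}_\sigma$ occurs. Then
$l\le h^*_{\tilde N}\le l+x+2aL$. Let $\sigma'$ be a minimizer for the
$\tilde N$ packets, and compare it with $\tilde\sigma$. Outside the
blocks, $\sigma'$ saves at most $x$. Inside a block that favors $j$, it
spends at most $a$ intervals away from $Q_j$, so it saves at most
$4a^2\sqrt L$. If it avoided $Q_j$ throughout such a block, its value
would exceed that of $\tilde\sigma$ by at least
$(\eta-8a^3)\sqrt L-x>0$. So $\sigma'$ uses the favored cut somewhere in
every block, and hence $|\sigma'_j-\tilde\sigma_j|<L$ for $1\le j\le a$.

For each $\tilde N$, therefore, at most $(2L)^a$ of the events
$\mathcal{E}_\sigma$ occur together. The sum in the lemma is at most
\[
p_0^{-2a}(2L)^a\sum_{\tilde N}\Pr(l\le h^*_{\tilde N}\le l+x+2aL),
\]
which is at most $cL^{a+1}$ by (\ref{eq:soj}).
\end{IEEEproof}

We return to (\ref{eq:S}). Let $\xi_Q$ be the indicator of $\Gamma_+(Q)$.
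Choose $0<\beta\le\ln2$ and $0<\zeta<1$ such that
$\E[e^{\beta(\xi_Q-\xi_{Q'})}]\le\zeta$ whenever $Q$ is tight and $Q'$ is
slack. This is possible because $\xi_Q-\xi_{Q'}$ has negative mean. When
$M\ge K$, every moving cut has value $h\ge K$, so that
$q^{K-h}\le e^{-\beta(h-K)}$. As in (\ref{eq:sum}), $S$ is therefore at
most the sum of
\begin{equation}
\E\left[\mathbf{1}\{M\ge K\}\,e^{-\beta(h-K)}\right]
\label{eq:term}
\end{equation}
over all chains and all choices of the number of packets spent in each cut
of the chain. Here $h$ is the value of the moving cut so specified, and
$M$ is the min-cut of the same packets.

Fix a chain that contains a tight cut. Fix also the durations of its slack
cuts, with total $g$, and describe the durations of its tight cuts by $N$
and $\sigma$ as in Lemma~\ref{lem:near}. Remove the $g$ packets at which a
slack cut is in force, and let $h(\sigma)$ and $h^*=h^*_N$ refer to the
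remaining packets. Choose a minimizer as a function of the remaining
packets. Extend it to each removed packet by keeping the cut in force at
the preceding remaining packet, or by using the first tight cut if there
is no such packet.

Let $U$ be the number of removed packets that cross this extension, and
$U'$ the number that cross their slack cuts. Then $M\le h^*+U$ and
$h=h(\sigma)+U'$. If $M\ge K$, it follows that $h^*\ge K-g$ and that
$h^*-K+U\ge(h^*-K)^+$. Hence
\[
h-K\ge(h(\sigma)-h^*)+(h^*-K)^+-(U-U').
\]
Given the remaining packets, $e^{\beta(U-U')}$ has expectation at most
$\zeta^g$. By Lemma~\ref{lem:near}, the sum of (\ref{eq:term}) over $N$
and $\sigma$ is at most
\[
c\,\zeta^g\sum_{l\ge K-g}\sum_{x\ge0}
e^{-\beta(l-K)^+-\beta x}(1+x)^{2a+2},
\]
which is at most $c(g+1)\zeta^g$.

If the chain contains no tight cut, we let $U$ count the packets that
cross one fixed tight cut. Then $M\le U$ and $h=U'$, so (\ref{eq:term}) is
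at most $\zeta^g$. In both cases there are at most $(g+1)^n$ choices of
slack durations with total $g$. Summing over $g$ and over chains proves
(\ref{eq:S}).

Let $z:=\sum_ez_e$. Packets are separated by intervals of mean $1/z$, so
the expected time during which sink $t$ has $M\ge K>r$ is $S/z$. The
probability that it is in this state at time $\Delta$ is at most
$S\max_N\pi_N(z\Delta)\le c/\sqrt\Delta$. Whenever
$\Delta^*\le\Delta<\Delta_q$, some sink is in this state. Summing over the
sinks, we arrive at our last result.

\begin{Thm}
For every wireline or wireless packet network with Poisson traffic and
$C>0$, there is a constant $c$ such that, for all $q$, $K$, and
$\Delta>0$,
\[
\E[\Delta_q-\Delta^*]\le c
\]
and
\[
0\le p_e-\Pr(M(\Delta)<K)\le\frac{c}{\sqrt\Delta}.
\]
\label{thm:delay}
\end{Thm}

\end{document}
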